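# Line shape and peak position of the FFLO signal in spin-imbalanced one-dimensional trapped fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-imbalanced mixture of attractive fermions in a one-dimensional harmonic trap is studied analytically. Exact diagonalization for up to 14 atoms has indicated that the filtered momentum noise correlation peaks at a pair momentum $q_0$ close to the Fermi momentum mismatch $\Delta p_F$. Here the entire line is derived for large atom numbers. For any fixed number of minority atoms and any fixed attraction, it is proved that $q_0/\Delta p_F\to1$ and that the limiting line shape does not depend on the interaction strength. The difference $q_0-\Delta p_F$ does not vanish in general, and it is determined. For two large, weakly attracting components, one formula covers all polarizations. It shows that the linear relation fails below an imbalance of order $\sqrt N$. At fixed polarization and perfect resolution, the relation holds up to $O(N^{-1/6})$.

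## I. Introduction

In a conventional superconductor, attraction correlates fermions of opposite spin and opposite momentum [1]. When the two Fermi surfaces differ, the pairs can instead carry a net momentum set by the mismatch. This is the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) mechanism [2], for which one-dimensional atomic gases are a favorable setting [3]. Pair momenta in such gases are accessible through noise correlations [4], whose FFLO signature has been computed for lattice and uniform systems [5]. Trapped mixtures have been treated with quantum Monte Carlo [6] and variational states [7].

For a harmonic trap, Pęcak and Sowiński [8] extracted a pair momentum $q_0$ from the noise correlation with a Gaussian filter. They found $q_0\approx\Delta p_F$ for $N\le14$ atoms at one interaction strength, with all points shifted upwards. Later numerical work covered other confinements [9], finite temperature [10], and larger systems [11]. To our knowledge, neither the relation nor its correction has been derived for this observable in a harmonic trap.

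In this article, we derive both. Our main result concerns a few minority atoms in a growing Fermi sea, the configuration of Ref. [12], and holds at every fixed attraction. For one minority atom and a filter of width $\kappa$, it gives, in oscillator units,

$$q_0-\Delta p_F\;\longrightarrow\;1+z_*\sqrt{\kappa^2+\tfrac12},\qquad z_*\approx-0.452, \tag{1}$$

where $z_*$ is the middle zero of the parabolic cylinder function $D_{5/2}$. We also solve the case of two large components in the weak-coupling limit.

The decoupling of impurities from a dense Fermi gas is known for dynamics with regular potentials [13]. Here we need a ground-state version for contact forces, accurate enough to resolve the small correlation that survives. For this we use an operator factorization from the work of Lampart and Schmidt [14].

## II. Model

In the natural units of the trap, the Hamiltonian is

$$\hat H=\sum_\sigma\int dx\,\hat\Psi_\sigma^\dagger\left(-\tfrac12\partial_x^2+\tfrac12x^2\right)\hat\Psi_\sigma+g\int dx\,\hat\rho_\uparrow\hat\rho_\downarrow, \tag{2}$$

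with $g<0$ and $N_\uparrow\ge N_\downarrow\ge1$. We set $N=N_\uparrow+N_\downarrow$, $R_\sigma=\sqrt{2N_\sigma}$, and $\Delta=R_\uparrow-R_\downarrow$. The mismatch of Ref. [8] is $\Delta p_F=\sqrt{2N_\uparrow-1}-\sqrt{2N_\downarrow-1}$, which equals $\Delta+O(1/R_\downarrow)$.

Let $\mathcal G(p,p')$ be the ground-state covariance of the two momentum densities, each normalized to its atom number. The signal is

$$\mathcal Q(q)=\int dp\,dp'\,\frac{e^{-(p+p'+q)^2/2\kappa^2}}{\sqrt{2\pi}\,\kappa}\,\mathcal G(p,p'), \tag{3}$$

and $q_0$ denotes any global maximizer on $q\ge0$. Up to normalization, this is the observable of Ref. [8]. The width $\kappa>0$ is fixed unless stated otherwise.

Let $T_\sigma(s)$ be the sum of $e^{isp}$ over the atoms of component $\sigma$, and put $\Gamma(s)=\langle T_\uparrow T_\downarrow\rangle-\langle T_\uparrow\rangle\langle T_\downarrow\rangle$. The ground state is nondegenerate in all regimes below, so parity makes $\Gamma$ real and even. Hence

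$$\mathcal Q(q)=\frac1\pi\int_0^\infty d\mu(s)\cos(qs)\,\Gamma(s),\qquad d\mu=e^{-\kappa^2s^2/2}ds. \tag{4}$$

An estimate of $\Gamma$ in $L^1(d\mu)$ therefore controls $\mathcal Q$ uniformly in $q$.

## III. Results

We begin with the term linear in $g$, for arbitrary atom numbers. For one free component, let $\rho(k)$ be the sum of $e^{ikx}$ over its atoms, and let $T(s,t)$ be the sum of $e^{is(p\cos t+x\sin t)}$. The Baker–Campbell–Hausdorff formula gives

$$\chi_\sigma(t)\equiv\langle[T(s,t),\rho(k)]\rangle=2i\sin\!\left(\tfrac12sk\cos t\right)\mathcal L_{N_\sigma}(r_t). \tag{5}$$

Here $r_t^2=s^2+k^2+2sk\sin t$, and $\mathcal L_M(r)=e^{-r^2/4}L^{(1)}_{M-1}(r^2/2)$ is the Fourier transform of the density of $M$ free fermions.

For $m\ge1$, the coefficient of $e^{imt}$ in $\chi$ is the particle–hole sum

$$c_m=\sum_{i<M\le i+m}\langle i|e^{isp}|i+m\rangle\langle i+m|e^{ikx}|i\rangle .$$

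The connected imaginary-time correlator of $T(s)$ and $\rho(k)$ is thus

$$C_\sigma(\tau)=\sum_{m\ge1}c_me^{-m\tau}=\int_{-\pi}^{\pi}\frac{dt}{2\pi}\,\frac{\chi_\sigma(t)}{e^{\tau+it}-1}. \tag{6}$$

Since $c_m\in i^m\mathbb R$, the replacement $k\to-k$ conjugates $C_\sigma$.

The interaction $g\int\frac{dk}{2\pi}\rho_\uparrow(k)\rho_\downarrow(-k)$ is form-bounded, and the free ground state is isolated. Analytic perturbation theory [15] therefore yields

$$\Gamma=|g|\,\Gamma_1+O(g^2),\qquad \Gamma_1(s)=\frac2\pi\,\mathrm{Re}\int_0^\infty dk\int_0^\infty d\tau\;C_\uparrow\overline{C_\downarrow}. \tag{7}$$

The remainder is uniform in $s$ but depends on the atom numbers. We write $\mathcal Q_1$ for the transform (4) of $\Gamma_1$.

Equation (7) alone says nothing about a large system at, for example, $g=-1$. Our main result removes this restriction for a fixed minority number.

**Result 1 (any attraction).** *Fix $g<0$ and $N_\downarrow=n$, and let $R=R_\uparrow\to\infty$. Then, for some $\delta>0$,*

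$$\int d\mu\,\big|\Gamma-|g|\Gamma_1\big|=O(R^{-3/2-\delta}). \tag{8}$$

*Moreover, uniformly in $q\ge0$,*

$$\mathcal Q(q)=\frac{|g|\,\big[S_n(q-R)+o(1)\big]}{2\sqrt2\,\pi^{5/2}R^{3/2}},\qquad S_n(y)=\int_0^\infty d\mu\;s^{3/2}\mathcal L_n(s)\cos\!\left(ys+\tfrac\pi4\right). \tag{9}$$

Equation (8) is proved in Appendix B. Appendix A gives, in $L^1(d\mu)$ on $s>0$,

$$\Gamma_1(s)=\frac{s^{3/2}\mathcal L_n(s)}{\sqrt2\,(\pi R)^{3/2}}\cos\!\left(Rs-\tfrac\pi4\right)+o(R^{-3/2}). \tag{10}$$

Inserting both into Eq. (4) proves Eq. (9), because the mirror term $S_n(-q-R)$ tends to zero.

The function $S_n$ is nonzero, is $O(|y|^{-5/2})$ at infinity, and has zero integral. It therefore attains a positive maximum, and every limit point of $q_0-R$ is one of its maximizers. In particular, $q_0-\Delta p_F$ stays bounded and $q_0/\Delta p_F\to1$.

For $n=1$, put $\bar\kappa^2=\kappa^2+\frac12$ and $z=y/\bar\kappa$. The integral representation of $D_\nu$ [16] gives

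$$S_1=-\sqrt{\pi/2}\;\bar\kappa^{-5/2}e^{-z^2/4}D_{3/2}(z). \tag{11}$$

This is positive only between the two real zeros of $D_{3/2}$. As a function of $z$ it obeys $S''+zS'+\frac52S=0$, so every critical point in that interval is a strict maximum. The maximum is therefore unique. Since $S_1'\propto e^{-z^2/4}D_{5/2}(z)$, Eq. (1) follows. The offset tends to about $0.68$ as $\kappa\to0$, so it is not produced by the filter.

For large $n$, Eq. (A3) shows that $S_n(y)$ is proportional, up to a uniform $o(1)$, to

$$\int_0^\infty d\mu\,\big\{\sin[(y+R_\downarrow)s]-\cos[(y-R_\downarrow)s]\big\}.$$

The second term is a negative Gaussian. The first is a multiple of Dawson's function $\mathrm{Daw}(x)=e^{-x^2}\int_0^xe^{t^2}dt$ at $x=(y+R_\downarrow)/\sqrt2\kappa$, whose maximum lies at $x_D\approx0.9241$. Taking $N_\uparrow\to\infty$ and then $N_\downarrow\to\infty$, we obtain for every fixed $g<0$

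$$q_0-\Delta p_F\;\longrightarrow\;\sqrt2\,x_D\,\kappa\approx1.307\,\kappa. \tag{12}$$

Next we let both components grow together. With $\mathrm{sinc}\,x=\sin x/x$, define

$$h_s(r)=\frac sr\,\mathrm{sinc}^2\!\left(\tfrac s2\sqrt{r^2-s^2}\right),\qquad \lambda=\frac{2\sqrt{R_\uparrow R_\downarrow}}{R_\uparrow+R_\downarrow},$$

$$F_\kappa(q,\Delta)=\frac1{2\pi^3}\int_0^\infty d\mu\,\cos(qs)\int_s^\infty dr\,h_s(r)\cos(\Delta r). \tag{13}$$

**Result 2 (weak attraction).** *Let $N_\downarrow\to\infty$ with $N_\uparrow/N_\downarrow$ bounded. Then*

$$\sup_q\big|\mathcal Q_1(q)-\lambda F_\kappa(q,\Delta)\big|=o\!\left(\frac1{1+\Delta}\right). \tag{14}$$

*If $g\to0^-$ sufficiently fast along the sequence, the following statements hold.*

*(i) There is a constant $\Delta_c>0$, the same for all $0<\kappa\le1$, such that $q_0=0$ exactly whenever $\Delta\le\Delta_c$ and $N$ is large enough.*

*(ii) If $\Delta\to\infty$, then Eq. (12) holds and, uniformly in $q\ge0$,*

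$$\mathcal Q(q)=\frac{|g|\lambda}{2\sqrt2\,\pi^3\kappa\Delta}\left[\mathrm{Daw}\!\left(\frac{q-\Delta}{\sqrt2\,\kappa}\right)+o(1)\right]. \tag{15}$$

*(iii) Without a filter ($\kappa=0$), and with $N_\downarrow/N_\uparrow$ tending to a limit in $(0,1)$,*

$$q_0=\Delta p_F+O(N^{-1/6}). \tag{16}$$

The proof is in Appendix A, which also gives the unfiltered line shape.

At small polarization, $\Delta\simeq(N_\uparrow-N_\downarrow)/\sqrt N$. Statement (i) therefore says that a fixed number of excess atoms cannot move the peak of a large, weakly coupled cloud, however narrow the filter. In regime (ii) the line is dispersive: it changes sign at the Fermi mismatch and peaks above it.

## IV. Conclusions

We have derived the FFLO relation observed in Ref. [8], together with the line shape, the correction to the peak position, and a regime where the relation fails. For a fixed minority number the derivation holds at any attraction, including the value $g=-1$ used there. For one minority atom and a narrow filter, an upward shift survives in an infinitely large Fermi sea and is independent of $g$.

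Two limitations remain. Result 2 takes the weak-coupling limit first, and we have not proved it at fixed $g$. The peak positions are also asymptotic. For $(N_\uparrow,N_\downarrow)=(7,1)$ and $g=-3$, Ref. [10] reports $q_0\approx2.9$, between $\Delta p_F\approx2.6$ and the value $R_\uparrow+z_*\bar\kappa\approx3.4$. Corrections are thus still substantial for eight atoms.

## Appendix A: Asymptotics of the first-order signal

We write $X\lesssim Y$ for an inequality up to a constant, and $X\prec Y$ if a power of $\log R$ is also allowed. We put $\langle y\rangle=\sqrt{1+y^2}$ and let $\gamma$ denote a fixed exponent whose value is irrelevant.

**Known estimates.** With $k_m=\sqrt{2m+1}$, the oscillator orbitals satisfy [17]

$$\|\phi_m\|_\infty^2\lesssim k_m^{-1/3},\qquad \int\phi_m^4\lesssim\frac{\log(1+k_m)}{k_m},\qquad \phi_m(y)^2\lesssim\frac1{k_m}\ \text{ for }2y^2\le k_m^2, \tag{A1}$$

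$$\phi_m(y)=\sqrt{\frac2{\pi k_m}}\left[\cos\!\left(k_my-\frac{m\pi}2\right)+O\!\left(\frac{\langle y\rangle^3}{k_m}\right)\right]. \tag{A2}$$

For $R=\sqrt{2M}$, the density $\rho_0=\sum_{m<M}\phi_m^2$ is $O(R)$ everywhere. For $|y|\le R/2$ it equals $\pi^{-1}\sqrt{R^2-y^2}+O(1/R)$.

The function $r^{3/2}\mathcal L_M$ solves $f''+(R^2-r^2/4-3/4r^2)f=0$, and $\int_0^\infty r^3\mathcal L_M^2\,dr=R^2$. For fixed $\eta>0$ and $R^{-1}\le r\le(2-\eta)R$, it has the expansion [18]

$$\mathcal L_M(r)=\sqrt{\frac{2R}\pi}\,r^{-3/2}\,\mathrm{Re}\big[\alpha(r)e^{i\theta(r)}\big],\qquad \theta(r)=\int_0^r\!\sqrt{R^2-\frac{u^2}4}\,du-\frac{3\pi}4. \tag{A3}$$

Here $\alpha\sim\sum_j\alpha_j(r/R)(Rr)^{-j}$ with smooth $\alpha_j$ and $\alpha_0(x)=(1-x^2/4)^{-1/4}$, and the expansion may be differentiated. For $r\ge(2+\eta)R$, $\mathcal L_M$ is exponentially small.

**Splitting the time integral.** Choose a smooth even cutoff $0\le\zeta(t)\le1$ that equals one near $t=0$ and has small support, depending on $\eta$. Inserting $\zeta$ and $1-\zeta$ into Eq. (6) defines a near part $C^{\rm n}$ and a far part $C^{\rm f}$.

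The kernel of $C^{\rm f}$ is smooth. Thus $C^{\rm f}$ is a combination of $c_m$ and $\overline{c_m}$ with coefficients $O(e^{-\tau}m^{-j})$ for every $j$. Plancherel's theorem and Eq. (A1) give $\|c_m\|_{L^2(ds\,dk)}\prec m/R$ for $m\le M/2$, and $O(m)$ for all $m$. Hence

$$\big\|\sup_\tau e^\tau|C^{\rm f}|\big\|_{L^2(ds\,dk)}\prec R^{-1}. \tag{A4}$$

For the near part we use the following expansion. Let $b(t)$ be supported within the cutoff, and let $b$ and $u$ have bounded derivatives of all orders. Assume $u(0)=0$, $u'(0)=1$, and $\frac12\le u'\le2$. For $|\omega|\gtrsim1$,

$$\int\frac{dt}{2\pi}\frac{b\,e^{i\omega u}}{e^{\tau+it}-1}=\mathbf 1_{\omega>0}\,e^{-\omega\tau}\Big[b+i\tau b'-\tfrac i2\omega\tau^2u''b\Big]_{t=0}+O\!\left(\frac{\omega^{-2}}{(1+|\omega|\tau)^2}\right). \tag{A5}$$

To prove it, expand the kernel as $\sum_{m\ge1}e^{-m(\tau+it)}$. Repeated integration by parts discards the terms with $m/\omega\notin[\frac14,4]$. After a smooth cutoff in $v=m/\omega$, Poisson summation replaces the sum by an integral, since the other Poisson terms have no stationary point. The phase $\omega[u(t)-vt]$ has one nondegenerate stationary point, $(t,v)=(0,1)$. All derivatives of the amplitude are $O((1+\omega\tau)^{-2})$, so two terms of stationary phase [19] give Eq. (A5).

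For $s,k>0$ define

$$r=\sqrt{s^2+k^2},\qquad w=\frac{Rsk}r,\qquad \omega=\theta'(r)\frac{sk}r,\qquad \beta=\sqrt R\,r^{-3/2}\min(1,sk).$$

Insert Eq. (A3) into Eq. (5). Keep the sine in the amplitude if $sk\le1$, and put its two exponentials into the phase otherwise. For $r\le(2-\eta)R$, all $t$-derivatives of the phase are $O(w)$. For $w\ge1$, Eq. (A5) then gives

$$C^{\rm n}=e^{i\theta(r)-\omega\tau}\left[i\sqrt{\frac{2R}\pi}\,\frac{\alpha_0}{r^{3/2}}\sin\frac{sk}2+\frac\beta wP(\omega\tau)\right]+O\!\left(\frac{\beta w^{-2}}{(1+w\tau)^2}\right). \tag{A6}$$

Here $P$ is a quadratic polynomial. Its coefficients are bounded and converge as $R\to\infty$ at fixed $(s,k)$.

The kernel in Eq. (6) has $L^1(dt)$ norm $\lesssim e^{-\tau}\log(2+1/\tau)$. For $w\le1$, $|C^{\rm n}|$ is bounded by a constant times $\beta$ times this function.

**Two large components.** Put $R=R_\downarrow$. By passing to subsequences, we may assume that $R_\uparrow/R$ converges and that $\Delta$ is either bounded or tends to infinity.

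Consider first $r\le(2-\eta)R$. The identity

$$\frac{\beta^2}{w^2}=\frac{\min(1,(sk)^{-2})}{Rr} \tag{A7}$$

shows that $\beta^2/w^2$ is $R^{-1}$ times a fixed function integrable over $s,k>0$. The errors in Eq. (7), integrated over $s$, are as follows.

1. Terms containing a far part are $\prec R^{-3/2}$. This follows from Eqs. (A4) and (A7), since $\int|C^{\rm n}|d\tau\lesssim\beta/(1+w)$.
2. The region $w\le1$, the remainders in Eq. (A6), and the product of the two polynomials contribute $\lesssim\int ds\,dk\,(Rr)^{-1}\min(1,w^{-1})\prec R^{-2}$.
3. Replacing $\alpha_0$ by $1$ and $\omega_\sigma$ by $R_\sigma sk/r$ in the leading term costs $\lesssim R^{-2}\int ds\,dk\,\min(sk,1/sk)\prec R^{-2}$.
4. Terms linear in $P$ are $O(1/R)$ by Eq. (A7). They carry the phase $\Theta=\theta_\uparrow-\theta_\downarrow$, which equals $\Delta r+o(1)$ at fixed $r$. If $\Delta\to\infty$, they are $o(1/R)$ by the Riemann–Lebesgue lemma and dominated convergence.

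Using $k\,dk=r\,dr$, the leading term is

$$\frac\lambda{2\pi^2}\int_s^{(2-\eta)R}dr\,h_s(r)\cos\Theta(r). \tag{A8}$$

Now consider $r>(2-\eta)R$. The Gaussian weight removes $s>\sqrt R$. For the remaining $s$, Minkowski's inequality gives

$$\|C^{\rm n}_\sigma\|^2_{L^2(d\mu\,dk\,d\tau)}\lesssim\int_{(2-2\eta)R}^\infty\mathcal L_{N_\sigma}^2\,dr,$$

with a constant independent of $\eta$. The normalization of $\mathcal L$ bounds the right side by $O(1/R)$. For the minority it is $[O(\sqrt\eta)+o(1)]/R$, because by Eq. (A3) the region $r\le xR$ carries the fraction $\frac2\pi\arcsin\frac x2+o(1)$ of the normalization. Together with Eq. (A4), the outer region contributes $[O(\eta^{1/4})+o(1)]/R$.

If $\Delta$ is bounded, dominated convergence in Eq. (A8) proves Eq. (14).

If $\Delta\to\infty$, note that $h_s(s)=1$ and that $h_s$ is absolutely continuous, with total variation bounded uniformly in $s$. Also, $\Delta/\Theta'=(\theta_\uparrow'+\theta_\downarrow')/(R_\uparrow+R_\downarrow)$ decreases from $1$ and tends to $1$ locally. One integration by parts and the Riemann–Lebesgue lemma give

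$$\Delta\int_s h_s\cos\Theta\,dr=-\sin(\Delta s)+o(1)\quad\text{in }L^1(d\mu).$$

The same holds for the inner integral in Eq. (13). Letting $\eta\to0$ proves Eq. (14), and Eq. (4) then gives statement (ii).

**No filter.** Equation (7) remains valid for $\mathcal Q$ at $\kappa=0$, because $\delta(p+p'+q)$ is form-bounded by the free Hamiltonian uniformly in $q$. Take $\eta=1$. The four errors above are $O(1/R)$ without the Gaussian weight.

On $r>R$, Minkowski's inequality and the normalization bound both near parts by $O(1)$ in $L^2(ds\,dk\,d\tau)$. For $R<r<R_\uparrow+R_\downarrow$, the majority stays away from its turning point. With a sufficiently narrow cutoff, Eq. (A6) applies and gives it a norm $\prec R^{-1}$. For larger $r$, the minority near part is exponentially small. Thus Eq. (A8) approximates $\Gamma_1$ in $L^1(ds)$ with error $\prec R^{-1}$.

Put $s=\Delta^{1/3}u$, $r=s+v/\Delta$, and $\ell=\lim\Delta^2/(24R_\uparrow R_\downarrow)$. Then

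$$\Delta e^{-i\Delta s}\int_sh_se^{i\Theta}dr\;\longrightarrow\;\psi(u)=e^{i\ell u^3}\int_0^\infty dv\,e^{iv}\,\mathrm{sinc}^2\sqrt{u^3v/2}.$$

Indeed, integration by parts bounds the tail $v>V$ by $O(\min\{1,(u^3V)^{-1/2}\})$. Choosing $V=u^3$ also gives the integrable majorant $\min\{1,u^{-3}\log(2+u)\}$. Hence, uniformly for $q=\Delta+\Delta^{-1/3}z\ge0$,

$$\Delta^{2/3}\mathcal Q_1(q)=\frac\lambda{4\pi^3}\,\mathrm{Re}\int_0^\infty du\,\psi(u)e^{-izu}+o(1). \tag{A9}$$

This profile vanishes at infinity, and it takes positive values. Otherwise it would be a function of one sign with a bounded Fourier transform, hence integrable, and its transform would be continuous. But the transform jumps at $u=0$, since $\psi(0^+)=i$. The maximizing $z$ therefore stays bounded, which proves (iii).

**The threshold.** Substituting $r=s\sqrt{1+u^2}$ and $s=x/\sqrt u$ in Eq. (13) gives

$$F_0=\frac1{\pi^3}\sum_\pm\int_0^\infty\frac{f(z_\pm)\,du}{1+u^2},\qquad z_\pm=\frac{q\pm\Delta\sqrt{1+u^2}}{\sqrt u},\qquad f(z)=\int_0^\infty\frac{\sin^2(x^2/2)}{x^3}\cos(zx)\,dx .$$

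As $z\to0$, $-f''$ diverges as $\frac12\log(1/|z|)$. At large $z$ it is $O(1/|z|)$ by stationary phase. Thus $-f''\ge1$ on some interval $|z|\le z_0$, and $-f''\ge-\mathrm{const}/|z|$ everywhere.

Let $\Delta\le z_0$. For $u\le1$ we have $|z_\pm-(q\pm\Delta)/\sqrt u|\le z_0/2$. In $-\partial_q^2F_0$, the range $4(q\pm\Delta)^2/z_0^2\le u\le1$ therefore gives a positive logarithm, while the other ranges are bounded below. Convolving with the filter, we find constants $A_1,A_2>0$ with

$$-\partial_q^2F_\kappa\ge A_1\log_+\frac1{|q|+\Delta+\kappa}-A_2 .$$

So $F_\kappa$ is uniformly strictly concave when $q$, $\Delta$, and $\kappa$ are small. For the remaining $\kappa\le1$, strict concavity near $q=\Delta=0$ follows from $h_s\ge0$ and continuity.

Positivity of $h_s$ also gives $F_\kappa(q,0)<F_\kappa(0,0)$, uniformly for $\kappa\le1$ and $q$ away from zero. This persists for small $\Delta$. Finally, our $L^1(d\mu)$ estimate applied with a smaller $\kappa$ gives Eq. (14) for two $q$-derivatives as well. Since $\mathcal Q$ is even, (i) follows.

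**Fixed minority number.** Now $R=R_\uparrow$. The minority coefficients are polynomials times Gaussians, and for every $j$

$$\sum_ll^j|c_l^\downarrow|\lesssim sk\,\langle s\rangle^\gamma\langle k\rangle^{-j},\qquad C_\downarrow(0)=\tfrac i2sk\,\mathcal L_n(s)+O(k^2).$$

The region $r>R$ is therefore negligible.

For $C_\uparrow^{\rm f}$, extend the $k$ integral to the whole line. It produces the overlaps $\int\phi_i\phi_{i+m}\phi_{i'}\phi_{i'+l}\,dy$ with $i<N_\uparrow\le i+m$ and $i'<n\le i'+l$. By Eq. (A2), $\phi_i\phi_{i+m}$ is a constant, plus a wave of wave number about $2R$, plus $O(m\langle y\rangle^6/R^2)$. The constant drops out by orthogonality, so the overlaps are $O((ml)^\gamma R^{-2})$. Their coefficients decay rapidly in $m$ and $l$, and the far part is $O(R^{-2})$.

For $C_\uparrow^{\rm n}$, use Eq. (A6) and expand $(\omega+l)^{-1}$ in $l/\omega$. All corrections, including the region $w\le1$, are bounded by $R^{-3/2}r^{1/2}\langle s\rangle^\gamma\langle k\rangle^{-j}$. After division by $R^{-3/2}$, each either tends to zero pointwise or is $e^{iRr}$ times a convergent factor. They are therefore $o(R^{-3/2})$. What remains is

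$$\frac2\pi\sqrt{\frac2{\pi R}}\;\mathrm{Re}\int_sdr\,e^{i\theta(r)}\left[i\sqrt r\;\frac{\sin(sk/2)}{sk}\,\frac{\overline{C_\downarrow(0)}}k\right].$$

The bracket equals $\frac14s^{3/2}\mathcal L_n(s)$ at $r=s$, and its total variation is polynomially bounded in $s$. One integration by parts gives Eq. (10).

## Appendix B: Arbitrary attraction

We prove Eq. (8). Put $M=N_\uparrow$ and $R=\sqrt{2M}$. Constants may depend on $g$, $n$, and $\kappa$. The exponent $\delta>0$ may decrease from line to line.

**Operator bounds.** Write $\hat\Psi_\uparrow(y)=a(y)+b^\dagger(y)$, where $a$ annihilates particles $j\ge M$ and $b$ annihilates holes $i<M$. Their energies are $\epsilon_m=|m-M+\frac12|$, with totals $H_p$ and $H_h$.

Let $H_\uparrow=H_p+H_h$, and let $H_\downarrow$ be the excitation energy of the minority atoms, whose positions are $y_\nu$. Put $H_0=H_\uparrow+H_\downarrow$ and $K=H_0+1$, and let $\Omega$ be the free ground state. Up to a constant,

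$$H=H_0+g(A+A^\dagger)+gV,\qquad A=\sum_\nu b(y_\nu)a(y_\nu),\qquad V=\sum_\nu\big[a^\dagger a-b^\dagger b+\rho_0-\rho_0(0)\big](y_\nu).$$

The Cauchy–Schwarz inequality gives $a^\dagger a\le H_p\sum_j\phi_j(y)^2/\epsilon_j$, and likewise for $b$ and for any subset of orbitals. Orbitals with $\epsilon_m\ge M/2$ contribute $O(1/R)$ to the sum, by dyadic summation of the density bound. The others contribute $\prec1/R$ if $|y|\le R/2$, by Eq. (A1). If $|y|>R/2$, they form an operator of squared norm $\lesssim R\lesssim y^2/R$. Thus

$$a^\dagger a\prec\frac{H_p+\langle y\rangle^2}R,\qquad b^\dagger b\prec\frac{H_h+\langle y\rangle^2}R. \tag{B1}$$

We also have $b^\dagger b\lesssim R$ and $|\rho_0(y)-\rho_0(0)|\lesssim\langle y\rangle^2/R$. It follows that

$$\|K^{-1/2}VK^{-1/2}\|\prec R^{-1},\qquad \|AK^{-1/2}\|\prec1,\qquad \|AK^{-1}\|\prec R^{-1}. \tag{B2}$$

**The self-energy is nearly constant.** Let $\Sigma=AH_0^{-1}A^\dagger$, so that $\|\Sigma\|\prec1$, and put $\Lambda=R^{7/6}$. Let $e$ be a normalized minority eigenstate of energy $E_e$, and let $\xi$ be any majority state with $H_\uparrow\le\Lambda$. We claim that there is a number $\Sigma_0\prec1$ such that

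$$\|(\Sigma-\Sigma_0)\,\xi\otimes e\|\prec R^{-1/12}\langle E_e\rangle^\gamma\|\xi\|,\qquad \|K^{-1/2}(\Sigma-\Sigma_0)\Omega\|\prec R^{-1}. \tag{B3}$$

For the first bound, delete from $A$ all terms containing an orbital with $\epsilon_m\le\Lambda$. These orbitals have $\sum\phi_m^2\lesssim\Lambda R^{-1/3}$. By Eq. (B1), the deletion changes $\Sigma$ by $\prec R^{-1/12}$ in norm. The remaining $A$ can only annihilate the pair just created. On $\Omega$ this is true without any deletion.

On a majority eigenstate of energy $z\le\Lambda$, we are left with the minority vector

$$\sum_{ij}\sum_{\nu\nu'}(\phi_i\phi_j)(y_\nu)\,\frac1{H_\downarrow+z+j-i}\,(\phi_i\phi_j)(y_{\nu'})\,e. \tag{B4}$$

Replace the orbitals by the plane waves (A2). Since $(H_\downarrow-k^2/2)e^{iky_\nu}e=e^{iky_\nu}(E_e+kp_\nu)e$, we may then replace the resolvent by $(k^2/2+j-i)^{-1}$. The resolvent has norm $\lesssim(j-i)^{-1}$ also between polynomially weighted spaces. With $w_{ij}=[k_ik_j(j-i)]^{-1}$, the total error is therefore

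$$\lesssim\langle E_e\rangle^\gamma\sum_{ij}w_{ij}\left(\frac1{k_i}+\frac1{\sqrt{j-i}}+\frac z{j-i}\right)\prec\langle E_e\rangle^\gamma\left(\frac1R+\frac z{R^2}\right).$$

Expression (B4) has become a sum of terms $e^{i\mathbf k\cdot\mathbf y}e$ with coefficients $O(w_{ij})$. The terms with $\nu=\nu'$ and opposite wave numbers, summed over all $(i,j)$, define $\Sigma_0$. Restoring the deleted pairs in this sum costs $\prec\Lambda/R^2$.

In every other term, a component of $\mathbf k$ equals, up to sign, one of $k_j\pm k_i$, $2(k_j\pm k_i)$, $2k_i$, or $2k_j$. The weights are comparable to the measure $dk_i\,dk_j/(k_j^2-k_i^2)$ on $k_i<R<k_j$. Each of these wave numbers thus falls into any given unit interval with total weight $\prec1/R$. The two bounds (B3) now follow, respectively, from

$$|\langle e,e^{i(\mathbf k-\mathbf k')\cdot\mathbf y}e\rangle|\lesssim\frac{\langle E_e\rangle}{\langle\mathbf k-\mathbf k'\rangle^2},\qquad |\langle\Xi,e^{i\mathbf k\cdot\mathbf y}\Omega\rangle|\lesssim\frac{\|K^{1/2}\Xi\|}{\langle\mathbf k\rangle},$$

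both obtained by integration by parts.

The number of minority levels grows polynomially with energy. Splitting the spectrum of $K$ at a small power of $R$ therefore also gives

$$\|(\Sigma-\Sigma_0)K^{-1/2}\|\lesssim R^{-\delta}. \tag{B5}$$

**The ground state.** Following Ref. [14], put $G=-gH_0^{-1}A^\dagger$. By Eq. (B2), $\|G\|\prec R^{-1}$ and $\|K^{1/2}G\|\prec1$. In particular, $\|K^{1/2}(1-G)^{-1}K^{-1/2}\|\prec1$. As quadratic forms,

$$H+g^2\Sigma_0=(1-G)^\dagger H_0(1-G)+g^2(\Sigma_0-\Sigma)+gV.$$

In terms of $\Phi=(1-G)\Psi$, the expectation value in any state $\Psi$ is $\langle\Phi,H_0\Phi\rangle+O(R^{-\delta})\langle\Phi,K\Phi\rangle$. The lowest eigenvalue $E$ of this operator is therefore $O(R^{-\delta})$.

Put $Y=g^2(\Sigma_0-\Sigma)-E$ and $Z=Y+gV$. A normalized ground state $\Psi$ satisfies

$$\langle(1-G)\Xi,H_0\Phi\rangle=-\langle\Xi,Z\Psi\rangle \tag{B6}$$

for all $\Xi$ of finite energy. The operator $Z$ conserves the number of particle–hole pairs, and

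$$\|K^{-1/2}ZK^{-1/2}\|\lesssim R^{-\delta},\qquad \|K^{-1/2}ZG\|\prec R^{-1}. \tag{B7}$$

Write $\Phi=\alpha\Omega+\Phi'$ with $\Phi'\perp\Omega$, and take $\Xi=(1-G)^{-1}\Phi'$. Then $\Xi\perp\Omega$ and $\Psi=\Xi+\alpha\Omega+\alpha G(1-G)^{-1}\Omega$. The left side of Eq. (B6) is at least $\frac12\|K^{1/2}\Phi'\|^2$. Bounding the right side by Eqs. (B2), (B3), and (B7), and choosing the phase of $\Psi$, we get

$$\|K^{1/2}(\Phi-\Omega)\|\prec R^{-1}. \tag{B8}$$

This applies to every ground state, so the ground state is unique.

Let a subscript denote the number of pairs. For $l\ge1$ take $\Xi=(1-G)^{-1}\Phi_{\ge l}$, so that $\Psi_{\ge l}=\Xi+G(1-G)^{-1}\Psi_{l-1}$. The same argument gives, uniformly in $l$,

$$\|K^{1/2}\Phi_{\ge l}\|+\|\Psi_{\ge l}\|\prec R^{-1}\|\Psi_{l-1}\|. \tag{B9}$$

Note that $\Psi_0=\Phi_0$ and $\Psi_1=G\Psi_0+\Phi_1$.

**Reduction to one matrix element.** Write $T_\uparrow(s)-\mathcal L_M(s)=B(s)+B(-s)^\dagger+D(s)$. Here $B$ annihilates a pair with amplitudes $T_{ij}=\langle i|e^{isp}|j\rangle$. The operator $D$ conserves the number of pairs and has norm at most $2l$ on $l$ pairs.

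If $\Pi$ projects onto the occupied orbitals, then $[p,\Pi]$ has trace norm $R$. Hence $[e^{isp},\Pi]$ has trace norm at most $|s|R$. This and the $f$-sum rule give

$$\|B\|\le|s|R,\qquad \sum_{ij}|T_{ij}|^2\le|s|R,\qquad \sum_{ij}(j-i)|T_{ij}|^2=\tfrac14s^2R^2. \tag{B10}$$

By Eq. (B9), up to an error $\prec\langle s\rangle R^{-2}$,

$$\Gamma(s)=J(s)+\overline{J(-s)},\qquad J=\langle\varphi,B\Psi_1\rangle,\qquad \varphi=(T_\downarrow-\langle T_\downarrow\rangle)^\dagger\Psi_0. \tag{B11}$$

The first-order term $|g|\Gamma_1$ is the same expression with $J$ replaced by $\langle\varphi_0,BG\Omega\rangle$, where $\varphi_0=(T_\downarrow-\mathcal L_n)^\dagger\Omega$. It remains to compare the two.

**Estimates averaged over $s$.** Let $\|\cdot\|_\mu$ denote the $L^2(d\mu)$ norm of an $s$-dependent quantity. Identify $e$ with its product with the Fermi sea, and put $X=H_0^{-1}B^\dagger e=\xi\otimes e$. Then $\xi_{ij}=\overline{T_{ij}}/(j-i+E_e)$. Let $\xi_>$ be the part with $j-i>\Lambda$. From here on, factors $\langle E_e\rangle^\gamma$ are left implicit.

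For $j-i\le R$ we have $\int|T_{ij}|^2ds=2\pi\int\phi_i^2\phi_j^2\prec1/R$. Together with Eq. (B10), this gives

$$\|X\|_\mu\prec R^{-1/2},\qquad \|K^{1/2}X\|_\mu\prec1,\qquad \|\xi_>\|_\mu\lesssim R^{-2/3}. \tag{B12}$$

We also need the local bound

$$\|H_h^{1/2}a(y)\xi\|_\mu+\|H_p^{1/2}b(y)\xi\|_\mu\prec R^{-1/12}\langle y\rangle. \tag{B13}$$

For $\xi_>$, Eq. (B1) and the $f$-sum rule bound the squared norms by $\prec\langle y\rangle^2R/\Lambda=\langle y\rangle^2R^{-1/6}$.

For the rest of $\xi$, fix the hole $i$. Plancherel's theorem, Eq. (A1), and its consequence $\phi_j(y)^2\lesssim\langle y\rangle/k_j$ give

$$\int ds\,\Big|\sum_{j\le i+\Lambda}\phi_j(y)\xi_{ij}\Big|^2\le2\pi\|\phi_i\|_\infty^2\sum_j\frac{\phi_j(y)^2}{(j-i)^2}\lesssim\frac{\langle y\rangle}{R^{4/3}\epsilon_i}.$$

Multiplying by $\epsilon_i$ and summing over at most $\Lambda$ holes again gives $R^{-1/6}$. The argument for $b$ is symmetric, which proves Eq. (B13). With Eq. (B1), it implies

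$$\|AX\|_\mu\prec R^{-7/12}. \tag{B14}$$

Now take $\Xi=X$ in Eq. (B6):

$$\langle e,B\Phi_1\rangle=\langle GX,H_0\Phi_2\rangle-\langle X,Y\Psi_1\rangle-g\langle X,V\Phi_1\rangle-g\langle X,VG\Psi_0\rangle .$$

We bound the four terms in $L^2(d\mu)$.

1. The first is $\prec R^{-5/2}$ by Eqs. (B9) and (B12).
2. The second is $O(R^{-3/2-\delta})$, because Eqs. (B3) and (B12) give $\|YX\|_\mu\lesssim R^{-1/2-\delta}$.
3. The third is $\prec R^{-2}$ by Eqs. (B2), (B9), and (B12).
4. In the fourth, the part containing $\rho_0$ is $\prec R^{-5/2}$. For the part $a^\dagger a$, Eq. (B1) gives
$$\|H_h^{-1/2}a(y_\nu)G\Psi_0\|\prec R^{-1/2}\|(H_pH_h)^{-1/2}A^\dagger\Psi_0\|\lesssim R^{-1/2}\sum_m\frac1{k_m\epsilon_m}\prec R^{-3/2}.$$
Pairing this with Eq. (B13) yields $\prec R^{-19/12}$. The part $b^\dagger b$ is treated in the same way.

Moreover, $\langle e,BG\Psi_0\rangle=-g\langle AX,\Psi_0\rangle$. By Eqs. (B8) and (B14), replacing $\Psi_0$ by $\Omega$ here costs $\prec R^{-19/12}$. We conclude that

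$$\|\langle e,B(\Psi_1-G\Omega)\rangle\|_\mu\lesssim R^{-3/2-\delta}\langle E_e\rangle^\gamma,\qquad \|\langle e,B\Psi_1\rangle\|_\mu\prec R^{-7/12}\langle E_e\rangle^\gamma. \tag{B15}$$

**Summation over minority states.** The coefficients of $\varphi_0$ decay faster than any power of $E_e$, with constants polynomial in $s$. The first bound in Eq. (B15) can therefore be summed. It shows that $\langle\varphi_0,B(\Psi_1-G\Omega)\rangle$ is $O(R^{-3/2-\delta})$ in $L^1(d\mu)$.

By Eq. (B8), $\|K^{1/2}(\varphi-\varphi_0)\|\prec\langle s\rangle/R$. Split this vector at $E_e=R^{\delta'}$, with $\delta'$ small. By the second bound in Eq. (B15), the low part contributes $R^{-19/12+O(\delta')}$ to $J$. The high part has norm $\prec\langle s\rangle R^{-1-\delta'/2}$, while Eqs. (B9) and (B10) give $\|B\Psi_1\|\prec\sqrt{|s|/R}$. Both contributions are $O(R^{-3/2-\delta})$, which proves Eq. (8).
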